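# Tight Bounds on the Size of Small Depth Circuits for Approximating Majority with Any Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the cost of approximating Majority depends on the error. For $0\le\epsilon<1/2$, put $N=\min\{n,(1-2\epsilon)\sqrt n/\epsilon\}$. The smallest depth $d$ circuit that $\epsilon$-approximates Majority on $n$ variables has size $\exp(\Theta(N^{1/(d-1)}))$ for $2\le d\le\log N/\log\log N$. The smallest formula has size $\exp(\Theta(d(N^{1/(d-1)}-1)))$ for every $d\ge2$. The hidden constants are absolute, so $\epsilon$ and $d$ may depend on $n$. The case of constant $\epsilon$ and $d$ is due to O'Donnell and Wimmer and to Amano. For constant $d$ and $\epsilon\ge1/\sqrt n$, we also construct circuits of optimal size explicitly.

## 1 Introduction and Results

A circuit $\epsilon$-approximates the majority function if it errs on at most an $\epsilon$ fraction of the inputs. We study the size of such circuits when they have depth $d$ and AND and OR gates of unbounded fan-in.

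For constant $d$, the answer is known in two cases. For constant $\epsilon$ it is $\exp(\Theta(n^{1/(2d-2)}))$. O'Donnell and Wimmer [10] proved the lower bound and the upper bound for $d=2$, and Amano [1] proved the upper bound for $d\ge3$. For $\epsilon=0$ it is $\exp(\Theta(n^{1/(d-1)}))$, by Håstad's lower bound [5] and a recent construction of Lecomte and Ramakrishnan [8].

Less is known for other errors. Amano's parameters give the size $\exp(O(n^{1/(2d-2)}/\epsilon))$. Rossman and Srinivasan [12] extended his construction to growing depth, with a further factor $\log(1/\epsilon)$ in the exponent. They also proved the optimal lower bound for formulas when $\epsilon$ is constant. For $\epsilon$ close to $1/2$, Tal [14] bounded the correlation of a size $S$ circuit with Majority by $O(\log S)^{d-1}/\sqrt n$, in a restricted range of sizes.

We show that for every error, the size is governed by the single parameter

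$$N=N(n,\epsilon)=\min\Big\{n,\ \frac{(1-2\epsilon)\sqrt n}{\epsilon}\Big\},\qquad N(n,0)=n.$$

The optimal circuit size is $\exp(\Theta(N^{1/(d-1)}))$ at every depth up to the point where this becomes polynomial in $N$. For formulas our bound is tight at all depths (Theorem 3). In particular, the factor $1/\epsilon$ in Amano's exponent improves to $\epsilon^{-1/(d-1)}$, and this is optimal for $1/\sqrt n\le\epsilon\le1/3$. Below $1/\sqrt n$, approximation is as expensive as exact computation, up to a constant factor in the exponent. For example, when $d=3$ and $\epsilon=n^{-1/4}$, the bounds quoted above place the exponent between $n^{1/4}$ and $n^{1/2}$, and we show that it is $\Theta(n^{3/8})$.

The approximators of [1,10,12] are not explicit, and Limaye et al. [9] derandomized them only partially. We give a deterministic construction for constant $d$ and $\epsilon\ge1/\sqrt n$. In the setting of Amano's theorem it is also monotone (Theorem 4).

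The lower bound comes from a version, for two adjacent Hamming weights, of the average sensitivity bounds of Boppana [3] and Rossman [11]. The upper bound uses the amplification method of Valiant [15] and Amano, with gates shared as in [7,12]. We bound its error at each input in terms of the distance from the threshold. For $\epsilon<1/\sqrt n$ and small $d$ we use the construction of [8], arranged so that its constants do not depend on $d$. In that range our circuits use negations, and we do not settle whether they can be avoided.

Section 2 fixes notation and Section 3 analyzes the amplifier. Section 4 proves the theorems, with four auxiliary lemmas deferred to the Appendix.

## 2 Notations and Definitions

We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$. Let $\mathsf{Th}_T(x)=1$ iff $|x|\ge T$, and let $\mathsf{Maj}_n=\mathsf{Th}_{\lceil n/2\rceil}$.

Circuits have AND and OR gates of unbounded fan-in over literals. They are *monotone* if no literal is negated. The *size* of a circuit is its number of gates, and the size of a formula is its number of leaves. A *bottom gate* is a gate whose inputs are all literals. Let $S_d(n,\epsilon)$ and $L_d(n,\epsilon)$ be the minimum sizes of a circuit and of a formula of depth at most $d$ that $\epsilon$-approximate $\mathsf{Maj}_n$.

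Throughout, $D=d-1$, $\log$ has base two, and $\mathrm{DT}(f)$ is the decision tree depth of $f$. Hidden constants are absolute, except in Theorem 4 and Section 4.3.

We use two standard facts about a uniform $x$. Every value of $|x|$ has probability at most $1/\sqrt n$. For large $n$, every value within $\sqrt n$ of $n/2$ has probability at least $c_0/\sqrt n$, where $c_0>0$ is a constant.

## 3 Layered Circuits

Fix an integer $B\ge2$ and an integer $T$ with $1/4\le(T-\frac12)/n\le3/4$. Put

$$K=B^D,\qquad \theta=\frac1{108nK^2},\qquad \beta=\frac{e^{-24B}}{9K^2},\qquad \delta(x)=\frac{\big||x|-T+\frac12\big|}{n}\in\Big[\frac1{2n},1\Big].$$

Let $p_0=1-(T-\frac12)/n$ and $p_j=(1-p_{j-1})^{m_j}$ for $1\le j\le d$. Here $m_j$ is the least power of two with $m_jp_{j-1}\ge6B$ if $j\le D$, and with $m_jp_{j-1}\ge1$ if $j=d$. Since $e^{-2p}\le1-p\le e^{-p}$ for $0\le p\le3/4$, we have

$$e^{-24B}\le p_j\le e^{-6B}\quad(1\le j\le D),\qquad e^{-4}\le p_d\le e^{-1},\qquad m_j=2^{O(B)}.$$

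A *layered circuit* has the $n$ variables at level $0$. For $1\le j\le d$, each gate at level $j$ has $m_j$ inputs from level $j-1$, with repetitions allowed. Odd levels consist of AND gates and even levels of OR gates.

An AND gate is *active* if its value is 1. An OR gate or a variable is active if its value is 0. Thus a gate is active iff none of its inputs is. On an input $x$, let $q_j$ be the fraction of active nodes at level $j$, and put $u_j=(1-q_{j-1})^{m_j}$. The circuit is *accurate on $x$* if

$$|q_j-u_j|\le\theta\max\{u_j,\beta\}\qquad(1\le j\le d).\tag{1}$$

**Lemma 1.** *If a layered circuit is accurate on $x$, then the fraction of gates at level $d$ that differ from $\mathsf{Th}_T(x)$ is at most $55(1+K\delta(x))^{-2}$.*

**Proof** Let $\psi(q)=\ln\frac q{1-q}$, with infinite values at 0 and 1. Let $\Delta(z)=2\ln(1+z)$ and $z_j=B^j\delta(x)$. Put $\xi=1$ if $\mathsf{Th}_T(x)=0$, and $\xi=-1$ otherwise. Define

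$$h_j(q)=(-1)^j\xi\,(\psi(q)-\psi(p_j)).$$

We show by induction that $h_j(q_j)\ge\Delta(z_j)$ for $j\le D$. For $j=0$ this follows from $q_0-p_0=\xi\delta(x)$ and $\psi'\ge4$.

For $u=(1-q)^m$, differentiation gives

$$-\frac{d\psi(u)}{d\psi(q)}=\frac{mq}{1-u}\ge\max\{1,mq\},\qquad \frac{d\ln q}{d\psi(q)}=1-q.\tag{2}$$

Let $1\le j\le D$. If $|h_{j-1}(q)|\le1$, then $q\ge p_{j-1}/e$, and so $m_jq\ge2B$. Integrating Eq. (2), we obtain

$$h_j(u_j)\ge\min\{2B\Delta(z_{j-1}),\ \Delta(z_{j-1})+2B-1\}\ge\Delta(2z_j).$$

The last step uses Bernoulli's inequality and $2B-1\ge2\ln(2B)$.

Define $a,a'$ by $h_j(a)=\Delta(z_j)$ and $h_j(a')=\Delta(2z_j)$. Then $|\psi(a)-\psi(a')|\ge z_j/(1+z_j)\ge1/(3n)$. Since $z_j\le K$, every $q$ between $a$ and $a'$ has $|\psi(q)-\psi(p_j)|\le\ln(9K^2)$. Hence $q\ge\beta$ and $1-q\ge1/(18K^2)$. By Eq. (2), the larger of $a,a'$ is at least $1+2\theta$ times the smaller. We now apply Eq. (1).

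- If $a'>a$, then $u_j\ge a'$, and $q_j\ge(1-\theta)a'\ge a$.
- If $a'<a$, then $u_j\le a'$, and $q_j\le(1+\theta)a'\le a$.

This completes the induction.

At the last level, Eq. (2) gives $h_d(u_d)\ge\Delta(K\delta(x))$. The active gates at this level are the correct ones if $(-1)^d\xi=1$, and the incorrect ones otherwise. Since $|\psi(p_d)|\le4$ and $|q_d-u_d|\le\theta$, the incorrect fraction is at most $e^4(1+K\delta(x))^{-2}+\theta\le55(1+K\delta(x))^{-2}$. □

By convexity, for a uniform $x$ we have

$$\mathbb E\,(1+K\delta(x))^{-2}\le\frac2{\sqrt n}\int_0^\infty\frac{dt}{(1+Kt/n)^2}=\frac{2\sqrt n}K.\tag{3}$$

**Lemma 2.** *There is a random monotone circuit $\mathbf f$ of depth $d$, fan-in $2^{O(B)}$ and size $2^{O(B)}(nK)^{O(1)}$ such that, for every $x$,*

$$\Pr[\mathbf f(x)\ne\mathsf{Th}_T(x)]\le56(1+K\delta(x))^{-2}.$$

*In particular, some such circuit errs on at most a $112\sqrt n/K$ fraction of the inputs.*

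**Proof** Put $M=\lceil d(1+K)^2/(\theta\beta)^2\rceil$ gates at each level, and choose their inputs independently and uniformly from the previous level. Given the lower levels, $q_j$ has mean $u_j$ and variance at most $1/M$. By Chebyshev's inequality, the circuit is accurate on $x$ with probability at least $1-(1+K)^{-2}$. Take a random gate at level $d$ as the output, and apply Lemma 1 and Eq. (3). The size bound holds because $d\le1+\log K$. □

## 4 Bounds for Approximating Majority

Our main result is the following.

**Theorem 3.** *There are absolute constants $c,C,N_0>0$ such that, for all $d\ge2$, $n$ and $0\le\epsilon<1/2$ with $N=N(n,\epsilon)\ge N_0$,*

$$cN^{1/(d-1)}-2\ \le\ \log S_d(n,\epsilon)\ \le\ C\big(N^{1/(d-1)}+\log N\big),$$

$$c\,d\big(N^{1/(d-1)}-1\big)\ \le\ \log L_d(n,\epsilon)\ \le\ C\,d\big(N^{1/(d-1)}-1\big).$$

*If $\epsilon\ge1/\sqrt n$, the upper bounds are attained by monotone circuits and formulas.*

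For $d\le\log N/\log\log N$ we have $N^{1/(d-1)}\ge\log N$, so the first line gives $\log S_d=\Theta(N^{1/(d-1)})$.

**Theorem 4.** *Fix $d\ge2$. For $1/\sqrt n\le\epsilon<1/2$ with $N\ge N_0$, a depth $d$ circuit that $\epsilon$-approximates $\mathsf{Maj}_n$ can be constructed deterministically with size and running time $\exp(O(N^{1/(d-1)}))$. If $\epsilon$ is constant and $d\ge3$, the circuit can also be made monotone.*

### 4.1 The Lower Bound

Let $x$ be uniform among the strings of weight $w$, and obtain $x'$ by changing a random 0 of $x$ to 1. Put $I_w(f)=\Pr[f(x)\ne f(x')]$. The key step is the following lemma.

**Lemma 5.** *Let $F$ be a formula of depth at most $d$ with $s$ bottom gates. For $0\le w<n$ and $\nu=2\min\{w,n-1-w\}+1$,*

$$I_w(F)\le\frac{32}{\nu}\Big(768\Big(2+\frac{\log s}D\Big)\Big)^D.$$

Its proof needs a switching lemma for exactly balanced restrictions, proved in Section 5.1.

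**Lemma 6.** *Let $\varphi$ be a DNF or CNF of width at most $k$ on $t$ variables, where $k\ge1$. Let $\rho$ be uniform among the restrictions that leave $u$ variables free and assign equally many zeros and ones. Then $\Pr[\mathrm{DT}(\varphi|_\rho)\ge\ell]\le(32ku/t)^\ell$ for every integer $\ell\ge1$.*

**Proof of Lemma 5** First fix $n-\nu$ random variables, giving the value 1 to a random set of $w-(\nu-1)/2$ of them. Call this restriction $\rho_\nu$. Obtain $\rho_{t-2}$ from $\rho_t$ by setting a random ordered pair of distinct free variables to $(0,1)$. Thus $\rho_t$ has $t$ free variables. The two completions of $\rho_1$ are distributed as $(x,x')$, so $I_w(F)=\Pr[\mathrm{DT}(F|_{\rho_1})\ge1]$.

Following Rossman [11], we give each gate a stopping time. Fix $\ell=2+\lfloor(\log s)/D\rfloor$. For a literal put $\tau=\nu$. For a gate $G$, let $\sigma(G)$ be the minimum of $\tau$ over its inputs. Let $\tau(G)$ be the largest odd $t\le\sigma(G)$ with $\mathrm{DT}(G|_{\rho_t})<\ell$. It exists, because $t=1$ qualifies.

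The event $\sigma(G)=t$ is determined by $\rho_\nu,\dots,\rho_t$. Condition on such a history. All inputs of $G$ now have decision tree depth less than $\ell$, so $G|_{\rho_t}$ is a DNF or CNF of width at most $k=\ell$. For a bottom gate we may take $k=1$.

Let $1\le y<t$, and let $u$ be the least odd integer with $u\ge t/y$. Then $u\le t$ and $u\le3t/y$. Lemma 6 gives

$$\Pr[t/\tau(G)>y]\le\Pr[\mathrm{DT}(G|_{\rho_u})\ge\ell]\le(96k/y)^\ell.$$

For $y\ge t$ the left side is zero. Under our conditioning, therefore,

$$\mathbb E\,(t/\tau(G))^{\ell/2}\le(96k)^{\ell/2}\int_0^\infty\min\{1,v^{-2}\}\,dv\le(192k)^{\ell/2}.$$

Averaging over the histories yields

$$\mathbb E\,(\nu/\tau(G))^{\ell/2}\le(192k)^{\ell/2}\ \mathbb E\,(\nu/\sigma(G))^{\ell/2}.$$

For a bottom gate, $\sigma(G)=\nu$. For any other gate, $(\nu/\sigma(G))^{\ell/2}$ is at most the sum of $(\nu/\tau(G'))^{\ell/2}$ over the gates $G'$ feeding $G$. By induction, a subformula $G$ of depth at most $h$ with $s(G)$ bottom gates satisfies

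$$\mathbb E\,(\nu/\tau(G))^{\ell/2}\le s(G)\,(192^h\ell^{h-1})^{\ell/2}.$$

Sum this over the gates feeding the output, with $h=D$. As $\ell\ge2$, Jensen's inequality gives $\mathbb E[\nu/\sigma(F)]\le s^{2/\ell}192^D\ell^{D-1}$. (This is trivial if $F$ is a bottom gate.) Finally, apply Lemma 6 at time $\sigma(F)$, with one free variable and decision tree depth one:

$$I_w(F)\le\mathbb E\,\frac{32\ell}{\sigma(F)}\le\frac{32}\nu\,s^{2/\ell}(192\ell)^D.$$

Our choice of $\ell$ gives $s^{2/\ell}\le4^D$. □

**Proof of the lower bounds in Theorem 3** Let $f$ be an $\epsilon$-approximation of $\mathsf{Maj}_n$. Suppose that $I_w(f)\le\Lambda/n$ whenever $w,w+1\in[n/4,3n/4]$. We claim that

$$N=O(\Lambda+1).\tag{4}$$

Let $g(w)$ be the fraction of the inputs of weight $w$ that $f$ accepts. Then $g$ is $(\Lambda/n)$-Lipschitz on $[n/4,3n/4]$. Since $N_0\le N\le n$, we may assume that $n$ is large and $\Lambda\le n/2$.

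Put $T=\lceil n/2\rceil$ and $X=\min\{n/(2\Lambda),\sqrt n\}\ge1$. At least $X/2$ integers $j\ge0$ have $2j+1\le X$. For each of them,

$$\big(1-g(T+j)\big)+g(T-1-j)\ge1/2.$$

The two terms are the error rates at two weights, each of probability at least $c_0/\sqrt n$. Hence $\epsilon\ge(c_0/8)\min\{\sqrt n/\Lambda,1\}$. This proves Eq. (4) if $\epsilon<c_0/8$.

For larger $\epsilon$, let $\chi=2\mathsf{Maj}_n-1$. We have $|\mathbb E\chi|\le1/\sqrt n$ and $\mathbb E\big||x|-T\big|\le\sqrt n$. Also, $|x|\notin[n/4,3n/4]$ with probability at most $4/n$. Thus

$$1-2\epsilon\le\mathbb E[(2g(|x|)-1)\chi(x)]\le\frac1{\sqrt n}+2\,\mathbb E\,|g(|x|)-g(T)|\le\frac{2\Lambda+9}{\sqrt n}.$$

This proves Eq. (4) for $\epsilon\ge c_0/8$.

For the weights in question, $\nu\ge n/2$. So Lemma 5 and Eq. (4) show that an approximating formula with $s$ bottom gates satisfies

$$2+(\log s)/D\ge c'N^{1/D}\tag{5}$$

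for an absolute constant $c'>0$. A circuit of size $S$ unfolds to a formula with $s\le S^D$, which gives the bound on $S_d$.

Now consider a formula with $L\ge s$ leaves. If $N^{1/D}\ge4/c'$, Eq. (5) gives $\log L\ge(c'/2)DN^{1/D}$. Otherwise $D(N^{1/D}-1)\le(4/c')\ln N$, and it suffices to show $L=\Omega(N)$. The changed coordinate in the definition of $I_w$ is uniform, so $I_w\le L/n$, and Eq. (4) applies again. □

### 4.2 The Upper Bound

Two more lemmas handle the ends of the range of $\epsilon$. They are proved in Sections 5.2 and 5.3. For constant $d$, the second is due to [8].

**Lemma 7.** *There are constants $c_1,\epsilon_0\in(0,1/4)$ and $m_0$ with the following property. If $m_0\le m\le n/2$, then any $\epsilon_0$-approximation of $\mathsf{Maj}_m$, applied to the first $m$ variables, approximates $\mathsf{Maj}_n$ with error at most $(1-c_1\sqrt{m/n})/2$.*

**Lemma 8.** *For large $n$ and $1\le D\le\log n$, $\mathsf{Maj}_n$ has depth $d$ circuits of size $2^{O(n^{1/D})}n^{O(1)}$ and depth $d$ formulas of size $2^{O(dn^{1/D})}$.*

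**Proof of the upper bounds in Theorem 3** We may assume $D\le\log N$. Indeed, at $D=\lfloor\log N\rfloor$ both size bounds are $N^{O(1)}$, and $D(N^{1/D}-1)\ge\ln N$ for all $D$. Now $N^{1/D}\ge2$, so the required formula size is $2^{O(dN^{1/D})}$. Put $\gamma=1-2\epsilon$.

*Case 1: $\epsilon\ge1/\sqrt n$ and $\gamma\ge c_1/2$.* Here $N=\Theta(\sqrt n/\epsilon)$. Apply Lemma 2 with $B=\lceil(112\sqrt n/\epsilon)^{1/D}\rceil=O(N^{1/D})$. The error is at most $\epsilon$, and $nK=N^{O(1)}$. This gives the circuit, and unfolding it gives a formula of size $2^{O(dB)}$.

*Case 2: $\gamma<c_1/2$.* Here $N=\Theta(\gamma\sqrt n)$. Put $m=\lceil(\gamma/c_1)^2n\rceil=\Theta(N^2)$, so that $m_0\le m\le n/2$. Apply Case 1 to $\mathsf{Maj}_m$ with error $\epsilon_0$, and use Lemma 7.

*Case 3: $\epsilon<1/\sqrt n$.* Here $N\ge n/2$, and we use Lemma 8. □

### 4.3 Explicit Construction

In this subsection, constants may depend on $d$. The following lemma, proved in Section 5.4, replaces the random wiring.

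**Lemma 9.** *Let $V$ be a finite set, $m$ a power of two, and $0<\theta,\beta<1/2$. Put $P=\ln(3/(\theta\beta))$. One can construct a list of $m$-tuples from $V$, whose length is a power of two, with length and running time*

$$(m|V|/\beta)^{O(1)}\,2^{O(\log^2(P/\theta))}$$

*and the following property. For every $A\subseteq V$, the fraction of tuples with no entry in $A$ is within $\theta\max\{u,\beta\}$ of $u=(1-|A|/|V|)^m$.*

**Proof of Theorem 4** The reduction in Case 2 is explicit, so we may assume that we are in Case 1 and that $n$ is large. Take $B=\lceil(440\sqrt n/\epsilon)^{1/D}\rceil$. Then $\log^2n=O(B)$.

Consider any $n'\in[n/2,n]$ and any threshold on $n'$ variables allowed in Section 3. The numbers $m_j$ can be computed by exact rational arithmetic in time $2^{O(B)}$. Applying Lemma 9 at each of the $d$ levels gives a layered circuit of size $2^{O(B)}$ that is accurate on *every* input.

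By repeating gates, we may assume that all these circuits have exactly $2^s$ gates at level $d$, where $s=\Theta(B)$. Call these gates *candidates*. By Lemma 1 and Eq. (3), a random candidate errs on a random input with probability at most $\epsilon/4$.

We let part of the input choose the candidate, as in [4]. If $2s>n/5$, the trivial DNF of $\mathsf{Maj}_n$ is small enough. Otherwise write $x=(y,x')$, where $y$ has $2s$ bits. Number the strings $y$ of each weight consecutively, and let $i(y)$ be the number of $y$ modulo $2^s$. Let $G_y(x')$ be candidate $i(y)$ for the threshold $\lceil n/2\rceil-|y|$, which is an allowed threshold. Our circuit outputs $G_y(x')$.

The weights taken by fewer than $2^s$ strings $y$ have total probability at most $(2s+1)2^{-s}\le\epsilon/2$. Given any other weight, each candidate is chosen with probability at most $2\cdot2^{-s}$. So the total error is at most $\epsilon$.

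If the candidates are OR gates, the circuit is $\bigvee_a([y=a]\wedge G_a)$. We add the literals of $[y=a]$ to copies of the AND gates feeding $G_a$, and merge the OR gates. The depth remains $d$. If the candidates are AND gates, we treat $\bigwedge_a([y\ne a]\vee G_a)$ in the same way.

Now let $\epsilon$ be constant and $d\ge3$. We make the selection monotone with a polynomial design; such designs are also used in [9]. Fix a power of two $\lambda\ge9/\epsilon$. Increase $B$ by a constant factor so that a random candidate has error at most $\epsilon/(3\lambda)$. We have $s=O(n^{1/4})$. Let $b$ be the least power of two with $b\ge2\lambda s$. Round $s$ up to a multiple of $\log b$, repeating candidates, and put $\ell=s-\log\lambda\le b/\lambda$.

Reserve $b\ell=O(\sqrt n)$ variables $y_{\alpha,v}$, where $v\in\mathbb F_b$ and $\alpha$ ranges over a fixed set of $\ell$ points of $\mathbb F_b$. Index the candidates $G_\pi$ for the majority of the other variables by the $2^s$ polynomials $\pi$ over $\mathbb F_b$ of degree less than $s/\log b$. Put $Y_\pi=\bigwedge_\alpha y_{\alpha,\pi(\alpha)}$, and let $Z$ count the true $Y_\pi$.

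Then $\mathbb EZ=\lambda$. For independent uniform $\pi,\pi'$, and with $J$ ranging over the subsets of the $\ell$ points,

$$\frac{\mathbb EZ^2}{\lambda^2}=\sum_J\Pr[\pi=\pi'\text{ on }J]\le\sum_J\big(b^{-|J|}+2^{-s}\big)=\Big(1+\frac1b\Big)^\ell+\frac1\lambda\le1+\frac3\lambda.$$

By Chebyshev's inequality, $\Pr[Z=0]\le\epsilon/3$. The probability that some $\pi$ has $Y_\pi$ true and $G_\pi$ wrong is at most $\lambda\cdot\epsilon/(3\lambda)$. Ignoring $o(n)$ variables changes the majority with probability $o(1)$.

So $\bigvee_\pi(Y_\pi\wedge G_\pi)$ is an $\epsilon$-approximation. It has depth $d$ after merging if the candidates are OR gates. For AND gates use $\bigwedge_\pi(Y'_\pi\vee G_\pi)$, where $Y'_\pi$ is the OR of the variables of $Y_\pi$. □

## 5 Appendix

### 5.1 Proof of Lemma 6

By negation, it suffices to treat a DNF. We use Razborov's encoding (see [2]). It maps the restrictions $\rho$ with $u$ free variables and $\mathrm{DT}(\varphi|_\rho)\ge\ell$ injectively to pairs $(\rho',\omega)$. Here $\rho'$ extends $\rho$ by fixing exactly $\ell$ more variables, and $\omega$ lies in a fixed set of size at most $(4k)^\ell$.

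The lemma is trivial unless $\ell\le u\le t/2$. Put $a=(t-u)/2\ge t/4$. There are $t!/(u!\,a!\,a!)$ balanced restrictions. The number of possible $\rho'$ is at most

$$\sum_{i=0}^\ell\frac{t!}{(u-\ell)!\,(a+i)!\,(a+\ell-i)!}\le2^\ell\Big(\frac ua\Big)^\ell\frac{t!}{u!\,a!\,a!}.$$

So the probability is at most $(8ku/a)^\ell\le(32ku/t)^\ell$. □

### 5.2 Proof of Lemma 7

Use the values $\pm1$ for inputs and outputs. Let $U$ be the sum of the first $m$ variables and $R$ the sum of the others. Let $h$ be the expectation of $\mathsf{Maj}_n$ given the first $m$ variables. Then $h=\Pr_R[|R|\le U]$ if $U\ge0$, and $h=-\Pr_R[|R|<|U|]$ otherwise. In particular, $h\cdot\mathsf{Maj}_m=|h|$.

We have $|h|\le(|U|+1)\sqrt{2/n}$, so $\|h\|_2\le3\sqrt{m/n}$. For large $m$, the event $|U|\ge\sqrt m/2$ has probability $\Omega(1)$, and $\Pr[|R|<\sqrt m/2]=\Omega(\sqrt{m/n})$. Hence $\mathbb E|h|\ge2c_1\sqrt{m/n}$ for a constant $c_1\in(0,1/4)$.

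Take $\epsilon_0=(c_1/6)^2$. By the Cauchy–Schwarz inequality, an $\epsilon_0$-approximation $f$ satisfies

$$\mathbb E[f\cdot\mathsf{Maj}_n]=\mathbb E[fh]\ge\mathbb E|h|-2\sqrt{\epsilon_0}\,\|h\|_2\ge c_1\sqrt{m/n}.\qquad\square$$

### 5.3 Proof of Lemma 8

Put $\kappa=n^{1/D}\ge2$. The case $D=1$ is trivial.

*Suppose $D\ge(\log n)^{3/4}$.* Let $r=\lceil\sqrt{\log n}\rceil$, $\mu=2^{r+1}$ and $D'=D-2r\ge D/2$. Apply Lemma 2 at depth $D'+1$ with $B=\lceil(16n\mu)^{1/D'}\rceil$. Since $r\log n=O(D^2)$, we have $B=O(\kappa)$. The error on each input is at most $\eta=\mu^{-2}$.

Take an AND of $\mu$ ORs, each of $\mu$ independent copies. This reduces any error $\eta\le\mu^{-2}$ to at most $(\mu\eta)^\mu\le\eta^{\mu/2}$. After $r$ such rounds the error is less than $2^{-n}$, since $(\mu/2)^r\ge n$. So some choice is correct on all inputs. The depth is $d$ and the number of copies is $\mu^{2r}=n^{O(1)}$, which gives both bounds.

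*Suppose $2\le D<(\log n)^{3/4}$.* Now $\kappa$ exceeds any fixed power of $\log n$. It suffices to find a circuit of size $2^{O(\kappa)}$ and unfold it. We follow [8].

A *test modulo $q$* is a predicate $\sum_{i\in I}\pm x_i\equiv a\pmod q$. Split $I$ evenly into $q$ blocks, with signed sums $v_1,\dots,v_q$. Consider the vectors $t\in\mathbb Z_q^q$ with $\sum t_i\equiv\binom q2-a$. If the residues $v_i+t_i$ are distinct, the test is true. If the test is true, a random such $t$ makes them distinct with probability $q!/q^{q-1}\ge e^{-q}$. By a union bound over $v$, there are $\lceil q^2e^q\rceil$ vectors $t$ for which the test equals

$$\bigvee_t\ \bigwedge_{i<j}\,[v_i-v_j\not\equiv t_j-t_i].\tag{6}$$

This involves at most $q^3$ different negated tests, each on two blocks.

By induction on $h\ge1$, a test on at most $q\lfloor q/2\rfloor^{h-1}$ variables has a circuit of depth $h+1$ and size $2^{O(q)}q^{3h}$ with an OR gate on top. For $h=1$ use a DNF. For the step use Eq. (6), merging the top AND gates of the negated tests into the AND gates above them.

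Put $Q=\lceil\kappa/D\rceil\ge\sqrt\kappa$. By the prime number theorem, we can choose $2D$ primes $p\in(Q,2Q]$. Their product exceeds $n$, so

$$\mathsf{Maj}_n(x)=\bigvee_{n/2\le w\le n}\ \bigwedge_p\,[\,|x|\equiv w\pmod p\,].$$

Expand each test once by Eq. (6), and distribute the AND over the ORs. This gives an OR of $n2^{O(DQ)}=2^{O(\kappa)}$ ANDs of negated tests. Each of these tests has at most $4n/Q\le4D\kappa^{D-1}$ variables.

A negated test modulo $p$ is an AND of negated tests modulo a multiple $q\in[8\kappa,10\kappa]$ of $p$. Since $4D\kappa^{D-1}\le q\lfloor q/2\rfloor^{D-2}$, each of these has a depth $D$ circuit with an AND gate on top. Its size is $2^{O(\kappa)}q^{3D}=2^{O(\kappa)}$. Merging the AND gates gives depth $D+1$. □

### 5.4 Proof of Lemma 9

We use derandomized squaring [13], based on the following standard fact. Let $W$ be a power of four and $0<\lambda\le1/2$. In time $(W/\lambda)^{O(1)}$ one can construct a regular multigraph on $W$ vertices, whose degree is a power of four bounded by $\lambda^{-O(1)}$, with this property: for every vertex set of density $\pi$, the fraction of directed edges inside it is within $\lambda$ of $\pi^2$. Even powers of the Margulis–Gabber–Galil expander have this property [6].

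Put $\eta=\theta/3$, and let $M$ be the least power of four with $M\ge m|V|/(\eta\beta)$. Replace $V$ by $\mathbb F_M$, mapped onto $V$ as evenly as possible. This changes $u$ by at most $m|V|/M\le\eta\beta$. From now on $q$ is the density of $A$ in $\mathbb F_M$.

Let $R$ be the least power of two with $R\ge(2P)^3/\eta$. Put $2^r=\min\{m,R\}$ and $b=m/2^r$. For $0\le i\le r$ define

$$u_i=(1-q)^{b2^i},\qquad\beta_i=\beta^{2^{i-r}},\qquad v_i=\max\{u_i,\beta_i\},\qquad\eta_i=4^{i-r}\eta.$$

List $0$ consists of the $M^3$ tuples of values of polynomials of degree at most two at $b$ fixed points. To form list $i+1$, put the above graph on list $i$ with $\lambda=\eta_0\beta_{i+1}$, and concatenate the two ends of each directed edge. We output list $r$. Its length is as claimed, because the values $\log(1/\lambda)$ sum to at most $r\log(1/\eta_0)+2\log(1/\beta)$, and $r=O(\log(P/\theta))$.

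Let $\pi_i$ be the fraction of tuples in list $i$ that miss $A$. Suppose first that $mq\le2P$. We show that $|\pi_i-u_i|\le\eta_iv_i$.

If $b=1$, then $\pi_0=u_0$. Otherwise $2^r=R$ and $bq\le2P/R\le1/2$, so $u_0\ge1/2$. Three-wise independence and the Bonferroni inequalities then give $|\pi_0-u_0|\le(bq)^3/6\le\eta_0v_0$. For the inductive step, $v_{i+1}=v_i^2$ gives

$$|\pi_{i+1}-u_{i+1}|\le|\pi_i^2-u_i^2|+\eta_0\beta_{i+1}\le(3\eta_i+\eta_0)v_{i+1}\le\eta_{i+1}v_{i+1}.$$

Suppose next that $mq>2P$. Choose a subset of $A$ whose density $q'$ satisfies $P\le mq'\le2P$; this is possible since $m/M\le1\le P$. As $e^{-P}=\eta\beta$, the first case applied to this subset gives $\pi_r\le2\eta\beta$. Also $u_r\le\eta\beta$.

Recall that $|u_r-u|\le\eta\beta$. In both cases, therefore, $|\pi_r-u|\le3\eta\max\{u,\beta\}$. □
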